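# Exact Number of Peaks and Scattering of Localized Solitons of the Hyperbolic su(N) AKNS System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou constructed $(m_1,\dots,m_N)$ localized solitons of the hyperbolic su(N) AKNS system and proved, under a nondegeneracy condition, that the component $U_{jk}$ has asymptotically at most $m_jm_k$ peaks. We determine which peaks occur. For every $N$ and every flow, the solitons split into lower order solitons with a uniform, exponentially small error, without any nondegeneracy condition. In the nondegenerate case the amplitudes of the peaks are free global coordinates, so every set of peaks occurs, with arbitrary masses. We characterize all pairs of incoming and outgoing amplitudes. For the DSI equation we list all possible pairs of numbers of peaks: within the bound $m_1m_2$, any $p\ge2$ peaks can become any $q\ge2$ peaks, while one peak can become $q$ peaks if and only if $q=ab$ with $1\le a\le m_1$, $1\le b\le m_2$.

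## 1 Introduction

Exponentially localized solutions of the DSI equation, now called dromions, were found in [1]. Their superpositions were obtained by inverse scattering [4, 14], by bilinear methods [9, 13] and as Gram determinants [5]; see the review [2]. Gilson and Nimmo [5] expressed the asymptotic amplitudes by minors of a Hermitian matrix. Examples in [5, 8, 9] show that some amplitudes can vanish, so that dromions may fuse or split. Gram solutions of the three-wave equation were studied in [6].

For general $N$, Zhou [16] (see also [7]) applied Darboux transformations to an $(N+K)\times(N+K)$ linear system and obtained $(m_1,\dots,m_N)$ solitons. He proved that they tend to zero along each straight line. Under a determinant condition, he also proved that $U_{jk}$ has at most $m_jm_k$ peaks when the time or the phase differences tend to infinity. These are pointwise limits in moving frames. All the peaks are present if $K=1$; for $K>1$ only the upper bound was obtained.

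We work with a family that contains all of Zhou's solitons, and prove the following.

1. Localization and asymptotic decomposition hold uniformly in the plane, with all derivatives, with exponential rates and with no condition on the velocities (Theorems 1 and 2).
2. In the nondegenerate case the peaks are counted exactly by explicit amplitudes. These amplitudes can be prescribed independently and arbitrarily in the unit disc (Theorems 3 and 4).
3. In Zhou's own family every set of peaks occurs if $K\ge1+\sum m_j-\max m_j$. For $N=2$ this condition is also necessary (Theorem 5).
4. The scattering map is a block unitary conjugation in suitable coordinates, and we determine which conjugations occur. For $N=2$ this gives all possible pairs of numbers of incoming and outgoing peaks (Theorems 6 and 7).

The Gram form of the solutions and, for DSI, the amplitude formula are known. The coordinates in Theorem 4 are a block version of known ones: partial correlations [10], minors attached to rhombus tilings [11], and coordinates on Schubert cells [12]. As far as we know, the realization of arbitrary peaks for all $N$, the threshold for $K$ and the classification in Theorem 7 are new.

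## 2 The system and its soliton solutions

The system is the compatibility condition of
$$\Psi_y=J\Psi_x+U\Psi,\qquad \Psi_t=\sum_{j=0}^nV_j\,\partial_x^{\,n-j}\Psi, \tag{1}$$
where $J=\operatorname{diag}(J_1,\dots,J_N)$ with $J_1<\dots<J_N$, and $U=-U^*$ is off-diagonal. A flow is specified by $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_N)$, where the $\omega_j(\lambda)$ are real polynomials of degree at most $n$. Put $\Psi_0(\lambda)=\exp(i\lambda(x+Jy)+i\Omega(\lambda)t)$.

Divide $\{1,\dots,r\}$ into *families* $I_1,\dots,I_N$ of sizes $m_1,\dots,m_N$, at least two of them nonempty. Write $l_\alpha=j$ for $\alpha\in I_j$. Choose numbers $\lambda_\alpha$, distinct within each family, with $\mu_\alpha=-\operatorname{Im}\lambda_\alpha>0$. Let
$$e_\alpha=\exp\big(i\lambda_\alpha(x+J_{l_\alpha}y)+i\omega_{l_\alpha}(\lambda_\alpha)t+c_\alpha\big), \tag{2}$$
with constant phases $c_\alpha\in\mathbb C$. Put $\Lambda=\operatorname{diag}(\lambda_\alpha)$ and $E=\operatorname{diag}(e_\alpha)$. Define an $N\times r$ matrix $P$ and an $r\times r$ matrix $C$ by
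$$P_{j\alpha}=\delta_{jl_\alpha},\qquad C_{\alpha\beta}=\frac{\delta_{l_\alpha l_\beta}}{i(\lambda_\beta-\bar\lambda_\alpha)} . \tag{3}$$
Each block of $C$ is the Gram matrix of the functions $e^{i\lambda_\alpha z}$ on $(-\infty,0)$, so $C>0$. With the notation $\nabla X=i(X\Lambda-\Lambda^*X)$ we have $\nabla C=P^*P$.

For a constant positive definite matrix $A$, put $B=(E^*)^{-1}AE^{-1}$ and
$$Q=PE(A+E^*CE)^{-1}E^*P^*=P(C+B)^{-1}P^*,\qquad U=[J,Q]. \tag{4}$$
We call $U$ the *soliton with matrix* $A$. It is smooth, off-diagonal and skew-Hermitian.

**Proposition 1.** *For every $\Omega$, the function $U$ solves the corresponding equation of the system (1).*

*Proof.* We use the standard Baker–Akhiezer argument, as in [3]. Absorb the $c_\alpha$ into $A$. Consider functions $\Psi=\chi\Psi_0$ such that the $j$th column of $\chi$ is rational in $\lambda$, with finite poles only at the $\bar\lambda_\alpha$, $\alpha\in I_j$, all simple. Require the columns of $\Psi$ to satisfy
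$$i\Psi_{l_\beta}(\lambda_\beta)=\sum_\alpha A_{\alpha\beta}\operatorname*{Res}_{\lambda=\bar\lambda_\alpha}\Psi_{l_\alpha}\qquad(\beta=1,\dots,r). \tag{5}$$
This class is closed under differentiation in $x,y,t$ and under left multiplication by matrix functions of $x,y,t$.

If $\chi$ is bounded at $\lambda=\infty$, write $\chi=\chi_0+iY(\lambda-\Lambda^*)^{-1}E^*P^*$. Then (5) becomes $Y(A+E^*CE)=\chi_0PE$. In particular $\chi_0=0$ forces $\Psi=0$.

Take $\chi_0=I$, so that $\chi=I+iQ/\lambda+O(\lambda^{-2})$. Then $\Psi_y-J\Psi_x-U\Psi=O(\lambda^{-1})\Psi_0$, and hence this expression vanishes. Since $\partial_x^k\Psi=((i\lambda)^kI+O(\lambda^{k-1}))\Psi_0$, we can choose $V_0,\dots,V_n$ successively so that $\Psi_t-\sum V_j\partial_x^{n-j}\Psi=O(\lambda^{-1})\Psi_0$. This expression vanishes too. ∎

We shall use one algebraic identity. Write $X/T$ for the Schur complement of the principal block $X_{TT}$. For a set $T$ with complement $T'$, let $\pi$ be the diagonal matrix with entries
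$$\pi^T_\beta=\prod_{\gamma\in T\cap I_{l_\beta}}\frac{\lambda_\beta-\lambda_\gamma}{\lambda_\beta-\bar\lambda_\gamma}\qquad(\beta\in T'). \tag{6}$$
Then $C/T=\pi^*C_{T'T'}\pi$ and $P_{T'}-P_TC_{TT}^{-1}C_{TT'}=P_{T'}\pi$. For $|T|=1$ both formulas follow directly from (3), and the general case follows by induction. So, if $B$ vanishes in the rows and columns of $T$, block inversion gives
$$P(C+B)^{-1}P^*=P_TC_{TT}^{-1}P_T^*+P_{T'}\big(C_{T'T'}+(\pi^*)^{-1}B_{T'T'}\pi^{-1}\big)^{-1}P_{T'}^*. \tag{7}$$
The first term on the right is diagonal and does not contribute to $U$. The identity does not use the signs of $\operatorname{Im}\lambda_\alpha$, provided $\lambda_\beta\ne\bar\lambda_\alpha$.

## 3 Relation to the Darboux transformation

Zhou's data are distinct numbers $\lambda_\alpha$ in either half-plane, with $\lambda_\alpha\neq\bar\lambda_\beta$ for all $\alpha,\beta$, and nonzero vectors $\kappa_\alpha\in\mathbb C^K$. Let $H_\alpha$ be the $(N+K)\times N$ matrix whose upper block is $\Psi_0(\lambda_\alpha)$ and whose lower block has $\kappa_\alpha$ in column $l_\alpha$ and zeros elsewhere. His solution [16, (35) and (37)] is
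$$U^{[m]}=i\Big[J,\sum_{\alpha,\beta}\big(H_\alpha(\Gamma^{-1})_{\alpha\beta}H_\beta^*\big)_{N\times N}\Big],\qquad \Gamma_{\alpha\beta}=\frac{H_\alpha^*H_\beta}{\lambda_\beta-\bar\lambda_\alpha}, \tag{8}$$
where the subscript $N\times N$ denotes the upper left block.

We say that a soliton (4) has *class $K$* if $\nabla A=\kappa^*\kappa$ for some $K\times r$ matrix $\kappa$.

**Proposition 2.** *The solutions (8) are exactly the solitons of class $K$ whose parameters $\lambda_\alpha$ are all distinct.*

*Proof.* Label the columns of $H_\alpha$ by $(\alpha,j)$, and assign $(\alpha,j)$ to the $j$th family. Then (8) has the form (4) with $Nr$ indices, and $B$ vanishes in the rows and columns with $j\ne l_\alpha$. Remove these by (7). After each $\kappa_\alpha$ is multiplied by a nonzero constant, we obtain (4) with $r$ indices and
$$A_{\alpha\beta}=\frac{\kappa_\alpha^*\kappa_\beta}{i(\lambda_\beta-\bar\lambda_\alpha)} .$$
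If all $\operatorname{Im}\lambda_\alpha<0$, this is the Gram matrix of the independent functions $\kappa_\alpha e^{i\lambda_\alpha z}$ on $(-\infty,0)$, so $A>0$. Conversely, $A>0$ and $\nabla A=\kappa^*\kappa$ imply $|\kappa_\alpha|^2=2\mu_\alpha A_{\alpha\alpha}\neq0$.

It remains to show that parameters in the upper half-plane give nothing new. In the rest of this proof, subscripts 1 and 2 refer to the indices with $\operatorname{Im}\lambda_\alpha<0$ and $\operatorname{Im}\lambda_\alpha>0$. Each of $X=A,B,C$ has $X_{11}>0$ and $X_{22}<0$. Define its principal pivot transform $X'$ (see [15]) by
$$w=Xv\iff (w_1,-v_2)=X'(v_1,w_2). \tag{9}$$
The quadratic form of $X'$ at $(v_1,w_2)$ is $v_1^*X_{11}v_1-v_2^*X_{22}v_2$, so $X'>0$.

Define $\nabla'$ using $\Lambda'=\operatorname{diag}(\Lambda_1,\Lambda_2^*)$. The quadratic form of $\nabla'X'$ at $(v_1,w_2)$ and that of $\nabla X$ at $v$ both equal $-2\operatorname{Im}(w^*\Lambda v)$. Hence $\nabla X=R^*R$ implies $\nabla'X'=R'^*R'$, where $R'=(R_1-R_2X_{22}^{-1}X_{21},\ R_2X_{22}^{-1})$ is defined by $R'(v_1,w_2)=Rv$. We apply this to $(X,R)=(C,P)$ and $(A,\kappa)$.

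Let $(C+B)v=P^*f$, $w=Bv$ and $\Sigma=\operatorname{diag}(I,-I)$. Applying (9) to $w=Bv$ and to $P^*f-w=Cv$ gives
$$(C'+\Sigma B'\Sigma)(v_1,-w_2)=P'^*f,\qquad Pv=P_2C_{22}^{-1}P_2^*f+P'(v_1,-w_2).$$
Therefore
$$Q=P_2C_{22}^{-1}P_2^*+P'(C'+\Sigma B'\Sigma)^{-1}P'^*, \tag{10}$$
and the first term is diagonal.

Since $C$ does not couple different families, $P'=Pb$ with $b$ diagonal. From $\nabla'C'=b^*P^*Pb$ and $C'>0$ we see that $b$ is invertible and that $(b^*)^{-1}C'b^{-1}$ is the matrix (3) for $\Lambda'$. Finally $B'=(E'^*)^{-1}A'E'^{-1}$, where $E'=\operatorname{diag}(E_1,(E_2^*)^{-1})$ consists of the exponentials (2) for $\Lambda'$. So (10) gives the soliton with parameters $\Lambda'$ and matrix $(b^*)^{-1}\Sigma A'\Sigma b^{-1}$, which has class $K$. ∎

## 4 Localization of the solutions

Put $\sigma_\alpha=\operatorname{Im}\omega_{l_\alpha}(\lambda_\alpha)/\operatorname{Im}\lambda_\alpha$ and
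$$s_\alpha=\log|e_\alpha|=\mu_\alpha(x+J_{l_\alpha}y+h_\alpha),\qquad h_\alpha=\sigma_\alpha t+\operatorname{Re}c_\alpha/\mu_\alpha . \tag{11}$$
The line $\ell_\alpha=\{s_\alpha=0\}$ is called a *track*. Below, $D$ is any partial derivative in $x,y$ of order $\ge0$. The constants in $\lesssim$ depend only on $J$, the families, $\Lambda$, $A$ and $D$. They do not depend on $t$ or on the $c_\alpha$.

For a partition $\{1,\dots,r\}=S\cup V\cup T$, let $U^{S,V,T}$ be the soliton with index set $V$, matrix $(A/S)_{VV}$ and exponentials $\pi^T_\alpha e_\alpha$. Its $j$th row and column vanish if $V\cap I_j$ is empty.

**Proposition 3.** *For every such partition,*
$$|D(U-U^{S,V,T})|\lesssim\sum_{\gamma\in S}e^{s_\gamma}+\sum_{\gamma\in T}e^{-s_\gamma}. \tag{12}$$

*Proof.* Write $e_\alpha=e^{i\varphi_\alpha}\tan\vartheta_\alpha$ with $0<\vartheta_\alpha<\pi/2$. Put $E_s=\operatorname{diag}(e^{i\varphi_\alpha}\sin\vartheta_\alpha)$ and $E_c=\operatorname{diag}(\cos\vartheta_\alpha)$. Then
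$$Q=PE_s(E_cAE_c+E_s^*CE_s)^{-1}E_s^*P^*.$$
Since $E_c^2+E_s^*E_s=I$, the matrix in parentheses is bounded below by the least eigenvalue of $A$ and $C$, for all real angles. Thus $U$ is a smooth periodic function of $(\vartheta,\varphi)$. In these variables
$$\partial_x=\sum_\alpha\big(\mu_\alpha\sin\vartheta_\alpha\cos\vartheta_\alpha\,\partial_{\vartheta_\alpha}+\operatorname{Re}\lambda_\alpha\,\partial_{\varphi_\alpha}\big),$$
and $\partial_y$ is the same sum with weights $J_{l_\alpha}$. Both fields are smooth and tangent to the faces $\vartheta_\alpha=0$ and $\vartheta_\alpha=\pi/2$.

Setting $e_\gamma=0$ for $\gamma\in S$ in (4) deletes these indices and replaces $A$ by $A/S$. Letting $e_\gamma\to\infty$ for $\gamma\in T$ then leads to (7). Hence $U=U^{S,V,T}$ on the face $\vartheta_S=0$, $\vartheta_T=\pi/2$. By tangency, $DU=DU^{S,V,T}$ there. The mean value theorem gives (12), because $\vartheta_\gamma\le e^{s_\gamma}$ and $\pi/2-\vartheta_\gamma\le e^{-s_\gamma}$. ∎

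**Theorem 1.** *For $j\ne k$, all $t$ and all phases,*
$$|DU_{jk}|\lesssim\sum_{\alpha\in I_j}\sum_{\beta\in I_k}e^{-|s_\alpha|-|s_\beta|}. \tag{13}$$
*Moreover $|U_{jk}|\le|J_j-J_k|\sqrt{\nu_j\nu_k}$, where $\nu_j=\sum_{\alpha\in I_j}\mu_\alpha$. No smaller bound holds for all $A$.*

*Proof.* Regard $DU_{jk}$ as a smooth function of the angles. It vanishes when every $\vartheta_\alpha$, $\alpha\in I_j$, is moved to the nearer of $0$ and $\pi/2$. It also vanishes when this is done for $I_k$, or for both families. Its value is therefore a mixed second difference, bounded by a constant times the product of the two displacements. This proves (13).

Taking the trace of $C^{-1}\nabla C$ over each block gives $PC^{-1}P^*=2\operatorname{diag}(\nu_j)$. So the columns $g_j$ of $C^{-1/2}P^*$ are orthogonal, with $|g_j|^2=2\nu_j$. At a fixed point write $(C+B)^{-1}=\frac12C^{-1/2}(I+G)C^{-1/2}$. As $A$ varies, $G$ runs over all Hermitian matrices of norm less than 1. Since $Q_{jk}=\frac12g_j^*Gg_k$, the supremum of $|Q_{jk}|$ is $\sqrt{\nu_j\nu_k}$. ∎

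In particular, for each $\eta>0$ and at every time, the set $\{|U_{jk}|>\eta\}$ lies in $m_jm_k$ discs whose radius is independent of the time and the phases.

## 5 Asymptotic behavior of the solutions

A *vertex* is a point where tracks of different families meet. For a vertex $v$, let $S(v)$, $V(v)$, $T(v)$ be the sets of indices $\gamma$ with $s_\gamma(v)<0$, $=0$, $>0$ respectively. Put $U^v=U^{S(v),V(v),T(v)}$. Let $d$ be the least nonzero value of $|s_\gamma(v)|$ over all $\gamma$ and $v$, with $d=\infty$ if there is none.

**Theorem 2.** *There is $\varepsilon>0$, depending only on $J$ and the $\mu_\alpha$, such that for all $t$, all phases and all $\mathbf x=(x,y)$,*
$$\Big|D\Big(U-\sum_vU^v\Big)\Big|\lesssim e^{-\varepsilon d}\sum_ve^{-\varepsilon|\mathbf x-v|}. \tag{14}$$

*Proof.* Let $L$ be a Lipschitz constant for all the $s_\gamma$. Choose $\delta>0$ such that $|s_\alpha|+|s_\beta|\ge\delta|\mathbf x-v|$ whenever $\ell_\alpha,\ell_\beta$ belong to different families and meet at $v$. Apply Theorem 1 to $U$ and to $U^v$, absorbing the constants $\pi^T_\alpha$ into the matrix of $U^v$. Only finitely many matrices arise, so
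$$|DU|\lesssim\sum_ve^{-\delta|\mathbf x-v|},\qquad |DU^v|\lesssim e^{-\delta|\mathbf x-v|}.$$
This bounds the left side of (14) by a constant times $\sum_ve^{-\delta|\mathbf x-v|}$.

Distinct vertices are at least $d/L$ apart, since some track passes through one and not the other. If $\mathbf x$ is at distance at least $d/(2L)$ from every vertex, all terms are $\lesssim e^{-\delta d/(2L)}$. If $|\mathbf x-v|<d/(2L)$, this bound still holds for $DU^{v'}$ with $v'\ne v$, and (12) gives $|D(U-U^v)|\lesssim e^{-d/2}$. So the left side of (14) is everywhere $\lesssim e^{-\delta d/(2L)}+e^{-d/2}$. The geometric mean of the two bounds gives (14). ∎

From now on let $h=\tau h^0$ with $h^0\in\mathbb R^r$ fixed and $\tau\to+\infty$. The limits $t\to\pm\infty$ correspond to $h^0=\pm\sigma$, with the $c_\alpha$ absorbed into $A$. The limit of large phase differences in [16] corresponds to an arbitrary $h^0$. The sets $S(v),V(v),T(v)$ do not depend on $\tau$, and $d$ is proportional to $\tau$. So the error in (14) decays exponentially in every Sobolev space $W^{k,p}$, $1\le p\le\infty$, whatever $h^0$ is.

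Call $h^0$ *simple* if the tracks are distinct and no three have a common point. This is weaker than the determinant conditions of [16], which also exclude three parallel tracks.

For simple $h^0$ there are $M=\sum_{j<k}m_jm_k$ vertices. Let $v=\ell_\alpha\cap\ell_\beta$ with $\alpha\in I_j$, $\beta\in I_k$, $j<k$, and put $\tilde A=A/S(v)$. Define the *amplitude*
$$\rho_{\alpha\beta}=\frac{\tilde A_{\alpha\beta}}{(\tilde A_{\alpha\alpha}\tilde A_{\beta\beta})^{1/2}} . \tag{15}$$
It lies in the open unit disc $\mathbb D$. Put $\xi_\gamma=\pi_\gamma^{T(v)}e_\gamma/(2\mu_\gamma\tilde A_{\gamma\gamma})^{1/2}$. Inverting a $2\times2$ matrix in (4) gives
$$U^v_{jk}=\frac{2(J_k-J_j)\sqrt{\mu_\alpha\mu_\beta}\;\rho_{\alpha\beta}\,\xi_\alpha\bar\xi_\beta}{(1+|\xi_\alpha|^2)(1+|\xi_\beta|^2)-|\rho_{\alpha\beta}|^2}. \tag{16}$$
Only the $(j,k)$ and $(k,j)$ entries of $U^v$ can be nonzero. Using $|\xi_\alpha|^2,|\xi_\beta|^2$ as coordinates, one finds the height and the mass:
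$$\max|U^v_{jk}|=\frac{(J_k-J_j)\sqrt{\mu_\alpha\mu_\beta}\,|\rho_{\alpha\beta}|}{1+\sqrt{1-|\rho_{\alpha\beta}|^2}},\qquad \iint|U^v_{jk}|^2dx\,dy=(J_k-J_j)\log\frac1{1-|\rho_{\alpha\beta}|^2}. \tag{17}$$

**Theorem 3.** *Let $h^0$ be simple, and let $\eta>0$ be less than all nonzero heights in (17). For large $\tau$ and $j<k$, every critical point of $|U_{jk}|$ in $\{|U_{jk}|>\eta\}$ is a nondegenerate maximum. There is exactly one for each pair $(\alpha,\beta)\in I_j\times I_k$ with $\rho_{\alpha\beta}\ne0$, and there are no others.*

*Proof.* Suppose $\rho_{\alpha\beta}\neq0$. In the affine coordinates $a=\log|\xi_\alpha|$, $b=\log|\xi_\beta|$, the function $1/|U^v_{jk}|$ is a positive multiple of
$$(1-|\rho_{\alpha\beta}|^2)e^{-a-b}+e^{a+b}+2\cosh(a-b).$$
This has positive definite Hessian. The set $\{|U^v_{jk}|\ge\eta/2\}$ is thus a translate of a fixed compact convex set. On it, $1/|U_{jk}|-1/|U^v_{jk}|\to0$ in $C^2$, by Theorem 2 and the decay of the other $U^{v'}$. So for large $\tau$, $1/|U_{jk}|$ has positive definite Hessian there and an interior minimum, which is its only critical point there. Outside these sets, (14) gives $|U_{jk}|\le\eta/2+o(1)$. ∎

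These maxima are the *peaks*.

*Remark.* Without simplicity the bound $m_jm_k$ can fail, although Theorem 2 remains true. Take $m=(1,1,1)$, $A_{\alpha\alpha}=1$, $A_{12}=1/8$ and $A_{13}=A_{23}=1/2$. By Cramer's rule, $U_{12}$ vanishes exactly on the line $|e_3|^2=2\mu_3$. It decays at infinity, so $|U_{12}|$ has a maximum on each side of that line. If the three tracks are concurrent, $|U_{12}|$ is merely translated as $\tau$ grows, and both maxima persist.

## 6 Solutions with prescribed peaks

In this section $h^0$ is simple. Let $A_j$ be the diagonal block of $A$ belonging to $I_j$, and let $\mathcal P_m$ be the cone of positive definite $m\times m$ matrices.

**Theorem 4.** *The map $A\mapsto(A_1,\dots,A_N,\rho)$ is a real analytic diffeomorphism*
$$\mathcal P_r\longrightarrow\mathcal P_{m_1}\times\dots\times\mathcal P_{m_N}\times\mathbb D^M .$$
*In particular, each of the $2^M$ sets of vertices is the set of peaks of some soliton, and the masses of these peaks can be any positive numbers.*

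*Proof.* For fixed $y$, order the indices by increasing $J_{l_\gamma}y+h^0_\gamma$. As $y$ decreases from $+\infty$ to $-\infty$ we obtain orders $O_0,\dots,O_M$. Vertices with the same $y$ involve disjoint pairs of tracks and may be passed in any succession.

The order $O_0$ lists $I_1,\dots,I_N$, and $O_M$ lists $I_N,\dots,I_1$. Within a family the order is always that of increasing $h^0_\gamma$. At the $i$th vertex $v_i$ two neighbours $\alpha_i,\beta_i$ with $l_{\alpha_i}<l_{\beta_i}$ are exchanged, and the indices before them form $S(v_i)$. Two lines cross only once, so $\alpha_i$ precedes $\beta_i$ in all of $O_0,\dots,O_{i-1}$.

Write $A=X^*X$, where $X$ is square with columns $X_\gamma$. Let $F_i$ be the orthonormal frame obtained from these columns by the Gram–Schmidt process in the order $O_i$. Let $f,g$ be the vectors of $F_{i-1}$ in the places of $\alpha_i,\beta_i$. The components of $X_{\alpha_i}$ and $X_{\beta_i}$ orthogonal to all $X_\gamma$, $\gamma\in S(v_i)$, have the form $af$ and $wf+bg$ with $a,b>0$. Their Gram matrix is the corresponding block of $A/S(v_i)$. So the amplitude at $v_i$, and the passage from $F_{i-1}$ to $F_i$, are given by
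$$\rho_i=\frac{w}{\sqrt{|w|^2+b^2}},\qquad (f,g)\mapsto\Big(\rho_if+\sqrt{1-|\rho_i|^2}\,g,\ \sqrt{1-|\rho_i|^2}\,f-\bar\rho_ig\Big). \tag{18}$$
The other vectors of the frame do not change.

Let $\mathcal G$ be the group of block diagonal matrices that are upper triangular for $O_0$ and have positive diagonal. For $G\in\mathcal G$, replacing $X$ by $XG$ changes no frame. By (18), $G^*AG$ and $A$ have the same amplitudes.

Conversely, suppose $A=X^*X$ and $A'=X'^*X'$ have the same amplitudes. After multiplying $X'$ on the left by a unitary matrix we may assume $F_0'=F_0$. Then $F_M'=F_M$ by (18). So $X^{-1}X'$ is upper triangular with positive diagonal for both $O_0$ and $O_M$, which means that it lies in $\mathcal G$. By Cholesky factorization, each $\mathcal G$-orbit contains exactly one matrix with prescribed diagonal blocks. This proves injectivity, and it remains to realize a given $\rho\in\mathbb D^M$.

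Start with $X=I$. For $i=1,\dots,M$ in turn, replace $X_{\beta_i}$ by $X_{\beta_i}+\zeta_iX_{\alpha_i}$. Since $\alpha_i$ precedes $\beta_i$ in $O_0,\dots,O_{i-1}$, this preserves $F_0,\dots,F_{i-1}$, and hence $\rho_1,\dots,\rho_{i-1}$. In (18) it preserves $b$ and replaces $w$ by $w+\zeta_ia$. So exactly one $\zeta_i$ gives $\rho_i$ the required value. All these steps, and the Cholesky factorization, are real analytic. ∎

We call the matrix $\hat A(\rho)$ with amplitudes $\rho$ and identity diagonal blocks the *normal form*.

For $N=2$, number the two families by $a=1,\dots,m_1$ and $b=1,\dots,m_2$ in order of increasing $h^0$. Then
$$\hat A=\begin{pmatrix}I&Z\\Z^*&I\end{pmatrix},\qquad\|Z\|<1. \tag{19}$$
The set $S$ at the vertex $(a,b)$ consists of the indices $a'<a$ and $b'<b$. Computing the Schur complement, we find that $\rho_{ab}$ is a positive multiple of
$$Z_{ab}+Z_{a,<b}\,Y^*(I-YY^*)^{-1}Z_{<a,b},\qquad Y=Z_{<a,<b}. \tag{20}$$

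We now return to Zhou's family, with $\Lambda$ fixed.

**Theorem 5.** *If $K\ge r+1-\max_jm_j$, the amplitudes of the solitons of class $K$ fill a neighbourhood of $0$ in $\mathbb D^M$, so all $2^M$ sets of peaks occur in class $K$. For $N=2$, all sets of peaks occur in class $K$ if and only if $K\ge\min(m_1,m_2)+1$.*

*Proof.* List the families so that a largest one, $I_*$, is last. Write $\alpha\prec\beta$ if the family of $\alpha$ is listed before that of $\beta$. Choose orthonormal vectors $n_0$ and $n_\alpha$ ($\alpha\notin I_*$) in $\mathbb C^K$, and put $n_\beta=n_0$ for $\beta\in I_*$. For $\zeta\in\mathbb C^M$, define $A(\zeta)$ by $\nabla A=\kappa^*\kappa$ with
$$\kappa_\beta=n_\beta+\sum_{\alpha\prec\beta}\zeta_{\alpha\beta}n_\alpha .$$
The matrix $A(0)$ is block diagonal and positive definite, so its amplitudes vanish. Up to $O(|\zeta|^2)$, the diagonal blocks of $A(\zeta)$ are constant and $A_{\alpha\beta}=\zeta_{\alpha\beta}/(i(\lambda_\beta-\bar\lambda_\alpha))$ for $\alpha\prec\beta$. By Theorem 4, the differential of $\zeta\mapsto\rho$ at $0$ is invertible. The inverse function theorem gives the first statement.

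Let $N=2$ and $m=m_1\le m_2$; the other case is symmetric. Suppose that a soliton of class $K$ has peaks exactly at the pairs with $a+b\ge m+2$. By (20) and induction on $a+b$, we have $Z_{ab}=0$ for $a+b\le m+1$ and $Z_{ab}\ne0$ for $a+b=m+2$.

Write $\hat A=G^*AG$ with $G\in\mathcal G$, and $\kappa G=(u_1,\dots,u_{m_1},v_1,\dots,v_{m_2})$. The matrix $\Theta=G^{-1}\Lambda G=\operatorname{diag}(\Theta_1,\Theta_2)$ is upper triangular with the same diagonal as $\Lambda$, and
$$(\kappa G)^*(\kappa G)=i(\hat A\Theta-\Theta^*\hat A).$$
The diagonal entries show that no $u_a$ or $v_b$ is zero. The off-diagonal block gives $u_a^*v_b=i(Z\Theta_2-\Theta_1^*Z)_{ab}$. This is zero for $a+b\le m+1$, and a nonzero multiple of $Z_{ab}$ for $a+b=m+2$.

For $2\le a\le m$, the vector $v_{m+2-a}$ is therefore orthogonal to $u_1,\dots,u_{a-1}$ but not to $u_a$. So $u_1,\dots,u_m$ are independent. They are all orthogonal to $v_1\neq0$, and hence $K\ge m+1$. ∎

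## 7 Scattering of the peaks

Suppose that $\sigma$ is simple; then so is $-\sigma$. Number each family in order of decreasing $\sigma_\alpha$. Let $\rho^\pm$ and $\hat A^\pm$ be the amplitudes and the normal forms for $t\to\pm\infty$.

**Theorem 6.** *A pair $(\rho^-,\rho^+)\in\mathbb D^M\times\mathbb D^M$ belongs to a soliton if and only if*
$$\hat A^+(\rho^+)=W\hat A^-(\rho^-)W^*,\qquad W=\operatorname{diag}(W_1,\dots,W_N), \tag{21}$$
*for some unitary matrices $W_j$ with positive leading principal minors. One can take $W_j$ to depend only on $A_j$. For fixed $A_1,\dots,A_N$, the map $\rho^-\mapsto\rho^+$ is a real analytic diffeomorphism of $\mathbb D^M$.*

*Proof.* The group $\mathcal G$ is upper triangular for $t\to-\infty$ and lower triangular for $t\to+\infty$. Factor $\operatorname{diag}(A_j)=R_-^*R_-=R_+^*R_+$ with $R_-$ and $R_+$ in these two groups. Then $A=R_-^*\hat A^-R_-=R_+^*\hat A^+R_+$. So (21) holds with $W=R_+R_-^{-1}$, which is unitary and has positive leading principal minors.

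Conversely, Gauss factorization writes any such $W$ as $R_+R_-^{-1}$. If (21) holds, the matrix $A=R_-^*\hat A^-(\rho^-)R_-$ equals $R_+^*\hat A^+(\rho^+)R_+$, and so has the given amplitudes. The last statement follows from Theorem 4, applied at both ends. ∎

For $N=2$, (21) reads $Z^+=W_1Z^-W_2^*$. A linear change of basis of this kind also underlies Santini's description of energy exchange for DSI [14]. Combined with Theorem 4, it settles which numbers of peaks are possible.

**Theorem 7.** *Let $N=2$, and let the $\sigma_\alpha$ be distinct within each family. An $(m_1,m_2)$ soliton with exactly $p$ peaks as $t\to-\infty$ and exactly $q$ peaks as $t\to+\infty$ exists if and only if one of the following holds:*

1. *$p=q=0$;*
2. *$2\le p\le m_1m_2$ and $2\le q\le m_1m_2$;*
3. *one of $p,q$ equals $1$ and the other equals $ab$, with integers $1\le a\le m_1$ and $1\le b\le m_2$.*

*Proof.* Let $n^-(Z)$ be the number of nonzero expressions (20). Let $n^+(Z)$ be the same number after the rows and the columns of $Z$ are reversed. Then $p=n^-(Z^-)$ and $q=n^+(Z^+)$.

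Call a unitary matrix *admissible* if its leading principal minors are nonzero. Multiplying it on the left by a diagonal unitary matrix makes these minors positive, and in (21) this changes only the phases of $\rho^+$. By Theorem 6, $(p,q)$ therefore occurs if and only if $p=n^-(Z^-)$ and $q=n^+(W_1Z^-W_2^*)$ for some $\|Z^-\|<1$ and admissible $W_1,W_2$.

*Necessity.* If $p=0$, then $Z^-=0$ and so $q=0$. For $Z=uv^*$, expression (20) equals
$$\frac{u_a\bar v_b}{1-|u_{<a}|^2|v_{<b}|^2}.$$
So for a matrix of rank one, $n^\pm(Z)$ is the product of the numbers of nonzero entries of $u$ and of $v$.

A matrix $Z$ with a single nonzero entry has that entry as its only nonzero amplitude. By uniqueness of the normal form, $p=1$ forces $Z^-$ to be such a matrix. Then $Z^+$ has rank one, and $q=ab$. The roles of $p$ and $q$ can be exchanged.

*Admissible matrices.* Call an orthonormal pair $f_1,f_2\in\mathbb C^m$ *good* if the first entry of $f_1$ and the last entry of $f_2$ are nonzero. Let $f_1,f_2$ and $f_1',f_2'$ be good pairs. We claim that, for all $(w_1,w_2)$ in a dense open subset of $\mathrm U(1)^2$, some admissible $W$ satisfies $Wf_i=w_if_i'$.

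Complete the pairs to orthonormal bases by the columns of matrices $F$ and $F'$, and put
$$W=w_1f_1'f_1^*+w_2f_2'f_2^*+F'HF^* .$$
For $a<m$, the leading minor of order $a$ is a complex polynomial in $(w_1,w_2,H)$. We show that it is not identically zero.

Let $\Pi$ select the first $a$ coordinates. Since the pair is good, $\Pi$ maps $f_2^\perp$ onto $\mathbb C^a$, and $\Pi f_1\ne0$. So $\Pi f_1$ and suitable $a-1$ columns of $\Pi F$ form an invertible matrix $R$. Define $R'$ in the same way. Take $w_1=1$, $w_2=0$, and let $H$ be the matrix of zeros and ones that pairs the chosen columns. Then $\Pi W\Pi^*=R'R^*$ is invertible.

A nonzero complex polynomial cannot vanish on an open subset of $\mathrm U(1)^2\times \mathrm U(m-2)$, because this group is a maximal totally real submanifold of the parameter space. So $W$ is admissible on a dense open subset of the group. Projecting to $\mathrm U(1)^2$ proves the claim. Omitting $f_2,f_2'$ gives the same claim for two unit vectors with nonzero first entries.

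*Sufficiency with rank one.* Case 1 is realized by $Z^-=0$. Next take $Z^-=\frac12fg^*$ and $Z^+=\frac12f'g'^*$, where the four unit vectors have nonzero first entries and any prescribed numbers of nonzero entries. Apply the claim in $\mathbb C^{m_1}$ and $\mathbb C^{m_2}$ with a common $w_1$. This gives $Z^+=W_1Z^-W_2^*$ and realizes every pair $(ab,a'b')$. It covers case 3, and also case 2 when $\min(m_1,m_2)=1$.

*Sufficiency with rank two.* Let $m_1,m_2\ge2$, and let $\epsilon>0$ be small. For each sign and each $2\le p\le m_1m_2$ we construct
$$Z=\epsilon(4f_1g_1^*+f_2g_2^*)\quad\text{with}\quad n^\pm(Z)=p, \tag{22}$$
where $f_1,f_2$ and $g_1,g_2$ are good pairs. By the claim, with common $(w_1,w_2)$, any two matrices of this form are related by admissible $W_1,W_2$. So this will prove case 2.

For $p=2$, take $Z_{11}=4\epsilon$, $Z_{m_1m_2}=\epsilon$ and all other entries zero. The second term of (20) vanishes for both signs.

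For $p\ge3$, write $p=ab-s$ with $2\le a\le m_1$, $2\le b\le m_2$ and $0\le s<b$. One can take $a=2$, $b=\lceil p/2\rceil$ if $p\le2m_2$, and $b=m_2$, $a=\lceil p/m_2\rceil$ otherwise. Choose $a$ rows and $b$ columns, including the first and last of each. Let $\phi_1$ be the first coordinate vector, and let $\phi_2$ be a unit vector whose support is the set of other chosen rows. Let $\psi_1$ and $\psi_2$ be unit vectors whose supports are the first $\max(s,1)$ chosen columns and the remaining chosen columns. Put
$$Z=\epsilon\,(\phi_1,\phi_2)\,Z_0\,(\psi_1,\psi_2)^*,\qquad Z_0=\begin{pmatrix}0&2\\2&3\end{pmatrix}\ \text{ if }s>0,\qquad Z_0=\frac12\begin{pmatrix}5&3\\3&5\end{pmatrix}\ \text{ if }s=0 .$$
Both matrices $Z_0$ have singular values $4$ and $1$, and their singular vectors have no zero entries. So $Z$ has the form (22), and the first and last entries of all four vectors $f_i,g_i$ are nonzero.

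The matrix $Z$ has exactly $p$ nonzero entries. Each zero entry lies in a zero row, a zero column or the first row, and there the second term of (20) vanishes. At the other entries that term is $O(\epsilon^3)$. Hence $n^-(Z)=p$ for small $\epsilon$. Reversing the rows and columns gives a matrix (22) with $n^+=p$. Only finitely many matrices are involved, so one $\epsilon$ serves for all. ∎

**Example: DSI equation.** Take $J=\operatorname{diag}(-1,1)$, $\Omega=-2J\lambda^2$ and $u=U_{21}$. The equation is
$$-iu_t=u_{xx}+u_{yy}+2|u|^2u+2(q_1+q_2)u,\qquad q_{1,x}-q_{1,y}=q_{2,x}+q_{2,y}=-(|u|^2)_x .$$
Here $\sigma_\alpha=-4J_{l_\alpha}\operatorname{Re}\lambda_\alpha$, so Theorem 7 applies when the $\operatorname{Re}\lambda_\alpha$ are distinct within each family. In a $(3,3)$ soliton, one dromion can become $1,2,3,4,6$ or $9$ dromions, but never $5$, $7$ or $8$. Two dromions can become any number from $2$ to $9$.

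The same list holds within Zhou's family if $K$ and the $\lambda_\alpha$ may vary. Indeed, take $\lambda_\alpha=-i+\delta k_\alpha$ with distinct real $k_\alpha$. The order of the $\sigma_\alpha$ does not depend on $\delta>0$, and $\nabla A\to2A$ as $\delta\to0$. So any given $A>0$ has class $r$ for small $\delta$.

**Example: N-wave equation.** Take $\omega_j=L_j\lambda$, so that $\sigma_\alpha=L_{l_\alpha}$. Then $\sigma$ is not simple once some $m_j>1$, and the long-time theorem of [16] does not apply. Theorem 2 does apply. If no three of the points $(J_j,L_j)$ are collinear, it shows that $U_{jk}$ converges exponentially to a rigidly moving $(m_j,m_k)$ soliton as $t\to\pm\infty$. For large phase differences, Theorems 3 to 5 count and prescribe the peaks.

For $m=(1,1,1)$, with the three points not collinear, Theorem 6 applies with $W=I$. Let $a_{jk}$ be the entries of the normal form. The amplitudes at the two ends are positive multiples of
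$$(a_{12},\ a_{23},\ a_{13}-a_{12}a_{23})\quad\text{and}\quad(a_{12}-a_{13}\bar a_{23},\ a_{23}-\bar a_{12}a_{13},\ a_{13}).$$
If exactly one entry of the first triple vanishes, no entry of the second does. So two peaks never become two peaks, and the list in Theorem 7 is special to $N=2$. For $N\ge3$, Theorem 6 characterizes all collisions, but we have not found an explicit list of the numbers of peaks, nor decided whether the bound on $K$ in Theorem 5 is always sharp.
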